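\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{conventions}[equation]{Conventions}
\newtheorem{example}[equation]{Example}
\newcommand{\op}{^{\rm op}}

\begin{document}
\title{Green Veldkamp Polygons and Root Filtration Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uhlherr and Weiss classified the flat green Veldkamp quadrangles.
We classify the flat green Veldkamp hexagons, with no restriction on rank.
Apart from generalized hexagons, they are the line Grassmannians of polar
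spaces and the root shadow spaces of type $E_6$, $E_7$, $E_8$ and $F_4$,
and all of these are Moufang. We also show, for every $n$, that a green
Veldkamp $n$-gon has a canonical flat quotient, and we characterize the
polygons with a given quotient. For $n=4$ this yields the classification
without the hypothesis of flatness.
\end{abstract}

\maketitle

\section{Introduction}

A Veldkamp polygon is a bipartite graph in which each vertex carries a
relation declaring certain pairs of its neighbors to be opposite. Its
axioms, recalled in \ref{def}, are those of a generalized polygon, imposed
only on the paths that respect these relations. M\"uhlherr and Weiss
introduced the notion in \cite{MW} as the geometry underlying their Tits
polygons \cite{TP}, which are the Veldkamp polygons satisfying the Moufang
condition. A Veldkamp polygon is {\it green} if at some vertex any two
distinct neighbors are opposite, and {\it flat} if each vertex is determined
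by the set of vertices opposite it. For odd $n$, every green Veldkamp
$n$-gon is a generalized polygon, so only even $n$ is of interest.

The main theorem of \cite{MW} is the classification of flat green Veldkamp
quadrangles \cite[6.16]{MW}. Such a quadrangle is either a generalized
quadrangle or the incidence graph of a polar space of rank at least~$3$,
possibly infinite, and in the second case it is Moufang. Here we extend this
theorem in two directions: we drop flatness, and we pass from quadrangles
to hexagons.

Our first result (see \ref{quotient} and \ref{inflate}) holds for all even
$n\ge4$. Every green Veldkamp $n$-gon has a canonical flat quotient, and the
polygons with a given quotient are characterized by two lifting conditions.
The existence of the quotient for $n=4$ is due to M\"uhlherr and Weiss
\cite[\S4]{MW}. For $n=4$ the lifting conditions can be solved (see
\ref{allquad}): a green Veldkamp quadrangle is a polar space together with
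an arbitrary orthogonal array on each of its lines. Above every flat green
polygon there are green polygons that are not Moufang (see \ref{wild}).

Our second result (see \ref{triangle}) also holds for all even $n\ge4$. A
flat green Veldkamp $n$-gon without circuits of length~$6$ is a generalized
polygon.

Our main result (see \ref{main}) is the classification of flat green
Veldkamp hexagons. Those that are not generalized hexagons are exactly the
line Grassmannians of the polar spaces of rank at least~$3$, possibly
infinite, not of type $D_3$, and the root shadow spaces of the thick
buildings of type $E_6$, $E_7$, $E_8$ and $F_4$. All of them are Moufang.
The earlier classification of razor-sharp Tits hexagons in \cite{TP} assumes
the Moufang condition; we assume nothing about automorphisms.

For hexagons, the part of polar spaces is played by the root filtration
spaces of Cohen and Ivanyos \cite{CI1}. Those of finite singular rank were
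classified in \cite{CI2}, using a theorem of Kasikova and Shult \cite{KS}.
We rely on both papers. The theorem of Kasikova and Shult also has a
finiteness hypothesis, and we show in \ref{bound} that it holds
automatically. Related classifications that allow infinite singular rank can
be found in \cite{DSVV}.

We do not classify the flat green Veldkamp $n$-gons with $n\ge8$; see
\ref{open}.

\begin{conventions}
In a point-line geometry, $a\perp b$ means that the points $a$ and $b$ are
collinear or equal. A geometry is {\it thick} if all its lines have at least
three points. Dimensions are projective, and the {\it singular rank} is the
supremum of the lengths of chains of non-empty singular subspaces. We use
freely the basic properties of polar spaces \cite[Chapter~7]{BC} and of
spherical buildings \cite{AB}.
\end{conventions}

\section{Green Veldkamp polygons}

This section introduces our main tool, a function $\rho$ that measures how
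far two points are from being opposite.

\begin{definition}\label{def}
Let $\Gamma$ be a graph with a symmetric anti-reflexive relation $\equiv_v$,
called {\it opposition at $v$}, on the set $\Gamma_v$ of neighbors of each
vertex $v$. Suppose that $\Gamma$ is {\it $2$-plump}: for every subset of
$\Gamma_v$ with at most two elements, some element of $\Gamma_v$ is opposite
all of them at $v$. A path $(w_0,\dots,w_k)$ is {\it straight} if
$w_{i-1}\equiv_{w_i}w_{i+1}$ for $0<i<k$. Following \cite{MW}, we call
$\Gamma$ a {\it Veldkamp $n$-gon} if:
\begin{enumerate}[\rm(VP1)]
\item it is connected and bipartite;
\item a straight path of length $k<n$ is the only straight path of length at
most $k$ between its ends;
\item each straight $(n+1)$-path lies on a straight $2n$-circuit.
\end{enumerate}
Straight $n$-paths are called {\it roots}, the ends of a root are
{\it opposite}, and $v\op$ is the set of vertices opposite $v$. We write
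$u\simeq v$ if $u\op=v\op$. The polygon is {\it flat} if $\simeq$ is
equality. It is {\it green} if some $\equiv_v$ is {\it trivial}, that is,
equal to the relation $\ne$. It is {\it Moufang} if for each root
$(w_0,\dots,w_n)$, the automorphisms that fix
$\Gamma_{w_1}\cup\dots\cup\Gamma_{w_{n-1}}$ pointwise act transitively on
the vertices opposite $w_{n-1}$ at $w_n$.
\end{definition}

\begin{proposition}\label{known}
The following hold in every Veldkamp $n$-gon:
\begin{enumerate}[\rm(i)]
\item If $u$ and $v$ are opposite, then each neighbor of $u$ lies on a
unique root from $u$ to $v$. The resulting bijection $\Gamma_u\to\Gamma_v$,
called the projection, carries $\equiv_u$ to $\equiv_v$.
\item Two vertices at even distance have a common opposite.
\item If $\equiv_v$ is trivial, then so is $\equiv_w$ for all $w$ at even
distance from $v$, and for all $w$ if $n$ is odd. The Veldkamp $n$-gons in
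which every $\equiv_w$ is trivial are the thick generalized $n$-gons.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[2.10, 2.13 and 2.15--2.17]{MW}.
\end{proof}

\begin{notation}
From now on, $\Gamma$ is a green Veldkamp $n$-gon with $n=2m\ge4$. We fix a
class of the bipartition on which the relations $\equiv_v$ are trivial, call
its members {\it lines} and call the other vertices {\it points}. Each line
has at least three points. By (VP2), two collinear points $a\ne b$ lie on a
unique line $ab$, so we may regard lines as sets of points.

A {\it $k$-chain} is a sequence of points $a_0\perp a_1\perp\dots\perp a_k$.
It is {\it straight} if it is the sequence of points on a straight
$2k$-path. Let $S_k(a)$ be the set of ends of the straight $k$-chains that
start at $a$. If $c\in S_k(a)$ and $0<k<m$, then the straight $k$-chain from
$a$ to $c$ is unique, and we denote its first line by $\partial_ac$. Let $d$
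be the distance in the collinearity graph, and put
$$\rho(a,c)=d(a,c\op).$$
Note that $|\rho(a,c)-\rho(b,c)|\le d(a,b)$.
\end{notation}

\begin{lemma}\label{foot}
Let $c$ be a point and let $X$ and $W$ be lines.
\begin{enumerate}[\rm(i)]
\item If $k<m$, then no point of $S_k(c)$ is opposite $c$.
\item If $X$ meets $c\op$, then exactly one point of $X$ is not opposite
$c$; we call it the foot of $c$ on $X$. A point $x\in X$ is the foot of $c$
on $X$ if and only if $x\in S_{m-1}(c)$ and $X\equiv_x\partial_xc$.
\item The point $c$ has a foot on $X$ if and only if it lies on a line
opposite $X$.
\item If $W\in X\op$, then taking feet is a bijection from $W$ to $X$.
Conversely, if two points of $W$ have distinct feet on $X$, then
$W\in X\op$.
\end{enumerate}
In particular, $\rho(a,c)=1$ if and only if $a\in S_{m-1}(c)$.
\end{lemma}

\begin{proof}
By (VP2), $c\notin c\op$. If $x\in S_k(c)\cap c\op$ with $0<k<m$, then by
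\ref{known}(i) there are straight paths of lengths $2k-1$ and $n-1$ from
$\partial_xc$ to $c$, contrary to (VP2). This proves (i).

Let $a\in X\cap c\op$ and let $(a,X,x,\dots,c)$ be the root through $X$.
Replacing $a$ by any point of $X\setminus\{x\}$ gives another root, so (ii)
follows from (i). By (ii), $x$ is the foot of $c$ on $X$ if and only if
there is a straight $(n-1)$-path $(X,x,\dots,c)$. With \ref{known}(i), this
gives (iii) and the first part of (iv). Finally, suppose that $w,w'\in W$
have feet $x\ne x'$ on $X$. Then $x$ is opposite $w'$, so $w$ is the foot of
$x$ on $W$. By (ii), there is a root $(X,x,\dots,w,W)$.
\end{proof}

The next lemma rests on the fact that collinearity commutes with opposition,
an idea familiar from the theory of $1$-twinnings \cite{AVM}.

\begin{lemma}\label{rho}
The following hold:
\begin{enumerate}[\rm(i)]
\item The function $\rho$ is symmetric. Hence $\rho(a,c)$ depends only on
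the $\simeq$-classes of $a$ and $c$.
\item For all $c$ and $j$, the set $\{a\mid\rho(a,c)\ge j\}$ is a subspace.
\item If $\rho(a,c)=j>0$, then there is a line $Z$ through $a$ such that
$\rho(b,c)=j-1$ whenever $ab\equiv_aZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $a\perp a'$ and $a'\in c\op$. Then $a$ is opposite a point of
$c^\perp$. Indeed, if $a\notin c\op$, we extend the straight $(m-1)$-chain
from $a$ to $c$ by one step. Repeating this along a chain gives (i). By (i),
the set in (ii) is the intersection of the complements of the sets $e\op$
with $d(c,e)<j$, and these are subspaces by \ref{foot}(ii). For (iii), use
(i) to choose $e$ with $d(c,e)=j-1$ and $\rho(a,e)=1$, and take
$Z=\partial_ae$.
\end{proof}

\begin{proposition}\label{chain}
Let $(a_0,\dots,a_k)$ be a chain with $k\le m$. Then
$\rho(a_0,a_k)\ge m-k$, with equality if and only if the chain is straight.
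\end{proposition}

\begin{proof}
Let $j=\rho(a_0,a_k)$. If the chain is straight, it extends to a straight
$m$-chain, so $j\le m-k$. By \ref{rho}(iii) and $2$-plumpness, it also
extends to a straight $(k+j)$-chain ending in $a_0\op$. Hence $j=m-k$ by
\ref{foot}(i). In particular $\rho(a_0,a_0)=m$, which gives the inequality
for every chain.

Now suppose that equality holds. After lengthening the chain, we may assume
that $k=m$ and $a_m\in a_0\op$. Let $i$ be maximal such that
$(a_0,\dots,a_i)$ is straight. Opposite points are at distance $m$, so
$i\ge1$. Among all counterexamples choose one with $i$ as large as possible.
The point $a_{m-1}$ is the foot of $a_0$ on $a_{m-1}a_m$. Choose $b$ so that
$a_0b$ is opposite both $a_0a_1$ and $\partial_{a_0}a_{m-1}$ at $a_0$. The
chain $(b,a_0,\dots,a_{m-1})$ joins opposite points and its first $i+1$ steps
are straight, so it is straight. Hence $(a_0,\dots,a_m)$ is straight by
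\ref{foot}(ii), a contradiction.
\end{proof}

\section{Flat quotients}

Here we reduce the study of green Veldkamp polygons to the flat case. The
main results are \ref{quotient}, \ref{inflate} and \ref{allquad}.

\begin{remark}\label{local}
Let $X$ and $Y$ be lines through a point $v$. By \ref{known}(i) and (VP2),
the lines opposite $Y$ are the ends of the straight $(n-1)$-paths
$(v,T,\dots)$ with $T\equiv_vY$, and such a path is determined by its end.
Hence $Y\op\subset X\op$ if and only if every line opposite $Y$ at $v$ is
opposite $X$ at $v$. In that case $X$ and $Y$ are not opposite at $v$.
\end{remark}

\begin{lemma}\label{descent}
Let $(v_0,\dots,v_m)$ be a straight chain with first line $Y$, let $X$ be a
line with $Y\op\subset X\op$, and let $x$ be the foot of $v_m$ on $X$, which
exists by {\rm\ref{foot}(iii)}. Suppose that $v_0\in X$ or that $X\simeq Y$.
Then $\rho(x,v_1)\ge m$.
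\end{lemma}

\begin{proof}
We first observe that $\rho(x,v_k)\ge m-k$ for $0<k<m$. If $v_0\in X$, this
follows from \ref{chain}, since $(x,v_0,\dots,v_k)$ is not straight by
\ref{local}. Suppose that $X\simeq Y$. A point at distance less than $m-k$
from $v_k$ is opposite neither $v_0$ nor $v_1$. It therefore has no foot on
$Y$, and by \ref{foot}(iii) none on $X$, so it is not opposite $x$.

We now prove that $\rho(x,v_k)>m-k$ for $k=m,m-1,\dots,1$. This holds for
$k=m$ by the choice of $x$. Let $k<m$ and put $T=v_kv_{k+1}$. By induction,
the first paragraph and \ref{rho}(ii), we have $\rho(x,t)\ge m-k$ for all
$t\in T$. Suppose that $\rho(x,v_k)=m-k$, and choose $e\in v_k\op$ with
$d(x,e)=m-k$. Let $(v_k,t_1,\dots,t_m)$ be the straight chain with $t_1\in T$
and $t_m=e$. The chain $(v_0,\dots,v_k,t_1,\dots,t_m)$ is straight, so the
line $W=t_{m-k}t_{m-k+1}$ is opposite $Y$, and hence opposite $X$. But
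$t_{m-k}$ is not opposite $x$, because $\rho(x,t_1)\ge m-k$. Nor is
$t_{m-k+1}$, because its distance from $x$ is at most $(k-1)+(m-k)<m$. This
contradicts \ref{foot}(iv).
\end{proof}

\begin{proposition}\label{maximal}
If the lines $X$ and $Y$ have a common point $v$ and $Y\op\subset X\op$,
then $X\simeq Y$.
\end{proposition}

\begin{proof}
Let $c\in v\op$ have feet $x\in X$ and $y\in Y$. Then $\rho(x,y)\ge m$ by
\ref{descent}, whereas $\rho(v,y)=m-1$. By \ref{rho}(ii), $x$ is therefore
determined by $y$. Now let $W\in X\op$. Two points of $W\cap v\op$ have
distinct feet on $X$, and hence distinct feet on $Y$. Thus $W\in Y\op$ by
\ref{foot}(iv).
\end{proof}

\begin{proposition}\label{lines}
If $X$ and $Y$ are lines with $X\simeq Y$, then $\simeq$ induces a bijection
between their points.
\end{proposition}

\begin{proof}
By \ref{foot}(iii), the same points have feet on $X$ and on $Y$. Let $c$
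have feet $x\in X$ and $y\in Y$. Then $\rho(x,y)\ge m$ by \ref{descent}.
Every other point $x'$ of $X$ is opposite $c$, so $\rho(x',y)\le m-1$. Thus
$y$ determines $x$, and by symmetry $x$ determines $y$. Every point of a
line is a foot, so we obtain a bijection $x\leftrightarrow y$. A point is
opposite $x$ if and only if it has a foot on $X$ other than $x$, and
likewise for $y$. Hence $x\simeq y$. Distinct points of one line are
inequivalent by \ref{rho}(i) and \ref{chain}.
\end{proof}

\begin{proposition}\label{points}
If $a$ and $a'$ are points with $a\simeq a'$, then for each line $X$ through
$a$ there is a line $X'$ through $a'$ with $X\simeq X'$.
\end{proposition}

\begin{proof}
Let $(a,v_1,\dots,v_{m-1})$ and $(a,w_1,\dots,w_{m-1})$ be straight chains
with the same first line, and let $t\perp a'$ be opposite $v_{m-1}$. We
claim that $\rho(t,w_i)=m-1-i$ for all $i$. For every point $z$ we have
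$\rho(t,z)\ge\rho(a,z)-1$. In particular $\rho(t,a)\ge m-1$, while
$\rho(t,v_1)\le m-2$. The claim for $i=1$ thus follows from \ref{rho}(ii).
Suppose that it holds for some $i<m-1$, and let $Z$ be the line through
$w_i$ given by \ref{rho}(iii) for the pair $(w_i,t)$. If $w_iz$ is opposite
$Z$ at $w_i$, then $\rho(a,z)\le\rho(t,z)+1=m-1-i$, so
$(a,w_1,\dots,w_i,z)$ is straight by \ref{chain}. By \ref{local} and
\ref{maximal}, it follows that $Z\simeq\partial_{w_i}a$. Hence $w_iw_{i+1}$
is opposite $Z$ at $w_i$, and the claim holds for $i+1$. For $i=m-1$, the
claim says that every line opposite $\partial_{a'}v_{m-1}$ at $a'$ is
opposite $\partial_{a'}w_{m-1}$.

Choose $e\in a\op$ and let $\theta\colon\Gamma_a\to\Gamma_e\to\Gamma_{a'}$
be the composite of the projections. Since $a$ and $a'$ have the same feet,
$\theta(\partial_au)=\partial_{a'}u$ for all $u\in e^\perp\cap S_{m-1}(a)$.
Let $W\in X\op$ and let $w$ be the foot of $a$ and $a'$ on $W$. Then
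$X\equiv_a\partial_aw$, so $\theta(X)\equiv_{a'}\theta(\partial_aw)$. By the
first paragraph, $\theta(X)\equiv_{a'}\partial_{a'}w$, and therefore
$W\in\theta(X)\op$. By symmetry, $X\simeq\theta(X)$.
\end{proof}

\begin{definition}\label{infl}
Let $\Omega$ be a flat green Veldkamp $n$-gon. An {\it inflation} of
$\Omega$ is a graph $\Lambda$ with a surjective homomorphism
$\pi\colon\Lambda\to\Omega$ such that:
\begin{enumerate}
\item[(L1)] if $\pi(X)$ is a line, then $\pi$ maps $\Lambda_X$ bijectively
to $\Omega_{\pi(X)}$;
\item[(L2)] if $\pi(a)$ and $\pi(b)$ are points joined by a straight
$(n-2)$-path, then this path has a unique lift from $a$ to $b$.
\end{enumerate}
Two neighbors of a vertex $v$ of $\Lambda$ are declared opposite at $v$ if
their images are opposite at $\pi(v)$.
\end{definition}

\begin{theorem}\label{quotient}
The quotient graph $\bar\Gamma=\Gamma/{\simeq}$, with the relations induced
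by the relations $\equiv_v$, is a flat green Veldkamp $n$-gon, and $\Gamma$
is an inflation of $\bar\Gamma$.
\end{theorem}

\begin{proof}
Let $\pi$ be the quotient map. It satisfies (L1) by \ref{lines}, and by
\ref{points} it maps $\Gamma_a$ onto $\bar\Gamma_{\pi(a)}$ for each point
$a$. By \ref{chain}, $ab\equiv_aac$ if and only if $\rho(b,c)=m-2$, and this
depends only on $\pi(b)$ and $\pi(c)$. The induced relations are therefore
well defined, anti-reflexive and $2$-plump, and they are trivial at lines.
Straight paths map to straight paths, and each straight path of $\bar\Gamma$
lifts to a straight path with any given first vertex. Clearly (VP1) holds.

For (VP2), consider two straight paths of length less than $n$ in
$\bar\Gamma$ with the same ends. If an end is a line, then by \ref{chain}
the first and last points of either path form the unique pair of points, one
on or equal to each end, at which $\rho$ is largest. We may thus assume that
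both ends are points. Lift the paths to straight chains $(a_0,\dots,a_k)$
and $(b_0,\dots,b_l)$ with $a_0=b_0$. Then $a_k\simeq b_l$, so $k=l$ by
\ref{chain}. Suppose that $k>0$. A line $a_0z$ is opposite $a_0a_1$ at $a_0$
if and only if $\rho(z,a_k)<m-k$, and likewise for $a_0b_1$. Hence
$a_0a_1\simeq a_0b_1$ by \ref{local}. Moreover $a_1$ and $b_1$ are the only
points $z$ of their respective lines with $\rho(z,a_k)>m-k$, so
$a_1\simeq b_1$ by \ref{lines}. By induction on $k$, the two paths are equal.

Lifting and projecting gives (VP3). It also shows that $\pi(u)$ and $\pi(v)$
are opposite if and only if $u$ and $v$ are, so $\bar\Gamma$ is flat. In the
situation of (L2), a lift starting at $a$ ends at a point equivalent to $b$,
so $\rho(a,b)=1$. By (VP2) in $\bar\Gamma$, the straight $(n-2)$-path from
$a$ to $b$ is a lift of the given path. It is the only one, since every lift
is straight.
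\end{proof}

\begin{theorem}\label{inflate}
The green Veldkamp $n$-gons with flat quotient $\Omega$ are precisely the
inflations of $\Omega$.
\end{theorem}

\begin{proof}
One direction is \ref{quotient}. Let $\Lambda$ be an inflation of $\Omega$.
By (L1) and (L2), $\pi$ maps $\Lambda_v$ onto $\Omega_{\pi(v)}$ for each $v$,
and two points in one fiber are joined by a path. Thus $\Lambda$ is
$2$-plump and satisfies (VP1). It is green by (L1).

Two straight paths of length less than $n$ with the same ends have the same
image, and by (L1) they have the same first and last points. After deleting
any terminal lines and extending both in the same way to length $n-2$, we
see from (L2) that they are equal. Next, take a straight $(n+1)$-path from a
point $a$ to a line $X$. Its image is completed to a straight $2n$-circuit
by an $(n-1)$-path, and this path has a lift from $a$ to $X$ by (L1) and
(L2). Thus (VP2) and (VP3) hold. Finally, (L1) and (L2) show that a root
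from $\pi(u)$ to $\pi(v)$ lifts to a root from $u$ to $v$. As $\Omega$ is
flat, the fibers of $\pi$ are the $\simeq$-classes.
\end{proof}

By an {\it orthogonal array} on a set $X$ with symbols in a non-empty set
$F$, we mean a set $C\subset F^X$ such that the restriction
$C\to F^{\{a,b\}}$ is bijective for all distinct $a,b\in X$. Such arrays are
used in a similar way to construct Klingenberg planes in \cite{DL}.

\begin{theorem}\label{allquad}
Let $S=(P,L)$ be a thick non-degenerate polar space with $L\ne\emptyset$ and
let $F$ be a non-empty set. For each $X\in L$ choose an orthogonal array
$C_X\subset F^X$. Take $P\times F$ as the set of points and the graphs of the
functions in the arrays $C_X$ as lines. Call two lines opposite at a common
point if their images in $S$ span a non-singular subspace. The result is a
green Veldkamp quadrangle, and every green Veldkamp quadrangle arises in
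this way.
\end{theorem}

\begin{proof}
By \cite[\S5]{MW}, the case $|F|=1$ yields exactly the flat green Veldkamp
quadrangles. For $n=4$, (L1) and (L2) say that each line above $X$ meets the
fiber of each point of $X$ once, and that two points in distinct such fibers
lie on exactly one of these lines. Fixing a point in a third fiber, we
obtain a bijection between any two of these fibers. Since $S$ is connected,
all fibers of points can be identified with one set $F$. Now apply
\ref{inflate}.
\end{proof}

\begin{example}\label{wild}
Every flat green Veldkamp $n$-gon $\Omega$ has an inflation that is not
Moufang. Let $K$ be an infinite field at least as large as $\Omega$ and put
$V=K^{m-1}$. To the lines $X$ of $\Omega$ assign vectors
$v_X=(1,t_X,\dots,t_X^{m-2})$ with distinct $t_X\in K$, so that any $m-1$ of
them form a basis. For each $X$ and each coset $D$ of $Kv_X$, choose an
orthogonal array in $D^X$. Take as points the pairs $(a,v)$ with $a$ a point
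of $\Omega$ and $v\in V$, and as lines the graphs of the functions in these
arrays. Then (L1) is clear, and (L2) follows from the basis property.

To obtain an array, identify $D$ with any field of the same cardinality,
embed $X$ in this field and take the affine functions. Any three coordinates
then give a Latin square isotopic to the additive group of the field.
Isotopic groups are isomorphic, so the array determines the characteristic.
If we use characteristic $2$ above one line of $\Omega$ and $3$ above
another, the automorphism group of the inflation is not transitive on lines.
In a Moufang polygon, however, the stabilizer of each vertex is transitive
on its neighbors by $2$-plumpness, so the group is transitive on lines.
\end{example}

\section{Flat polygons}

In this section $\Gamma$ is flat. By \ref{local} and \ref{maximal}, if $X$
and $Y$ are distinct lines through a point, then some line through that point
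is opposite $Y$ there but not opposite $X$.

\begin{lemma}\label{slide}
Let $(v_0,\dots,v_k)$ be a straight chain with $2\le k<m$ and let $X$ be a
line through $v_0$. If $\rho(x_0,v_k)>m-k$ for some $x_0\in X$, then
$X\setminus\{x_0\}\subset S_{k-1}(v_{k-1})$.
\end{lemma}

\begin{proof}
Extend the chain to a straight chain $(v_0,\dots,v_{m-1})$. Then
$\rho(x_0,v_j)>m-j$ for all $j\ge k$. Let $x\in X\setminus\{x_0,v_0\}$. By
\ref{rho}(ii), $\rho(x,v_{m-1})=1$, so $x\in S_{m-1}(v_{m-1})$. It suffices
to show that $x\in S_j(v_j)$ implies $x\in S_{j-1}(v_{j-1})$ for $k\le j<m$.

For $z\perp v_j$ we have $\rho(z,x_0)\ge m-j$. By \ref{rho}(ii), therefore,
$\rho(z,x)<m-j$ if and only if $\rho(z,v_0)<m-j$. By \ref{chain}, the lines
$\partial_{v_j}x$ and $v_jv_{j-1}$ have the same opposites at $v_j$, so they
are equal. The chain $(v_j,\dots,v_0,x)$ is not straight, since
$\rho(v_j,x)=m-j$. As $j\ge2$, neither is $(v_{j-1},\dots,v_0,x)$, and thus
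$\rho(v_{j-1},x)>m-j$. By \ref{rho}(ii), the only point of $\partial_{v_j}x$
with this property is the second point of the straight chain from $v_j$
to~$x$.
\end{proof}

\begin{theorem}\label{triangle}
A flat green Veldkamp $n$-gon with $n\ge4$ is a generalized polygon if and
only if it has no circuit of length~$6$.
\end{theorem}

\begin{proof}
A generalized $n$-gon has no such circuit. Suppose that two distinct lines
$X$ and $Y$ through a point $v$ are not opposite at $v$. Choose
$u\in S_{m-1}(v)$ with $\partial_vu=Y$. No point of $X$ is opposite $u$, so
by \ref{rho}(ii) at most one lies outside $S_{m-1}(u)$. Hence for some $k$
with $0<k<m$ there are straight chains $(y_0,\dots,y_k)$ and
$(z_0,\dots,z_k)$ such that
$$y_0=z_0,\qquad y_k\perp z_k,\qquad z_k\notin y_{k-1}y_k.$$
Choose them with $k$ minimal. If $k=1$, we have a $6$-circuit.

Suppose that $k\ge2$. As in the previous proof, $(y_1,\dots,y_k,z_k)$ is not
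straight, so $\rho(y_1,z_k)>m-k$. If $y_0y_1=z_0z_1$, then $y_1=z_1$ by
\ref{rho}(ii), contrary to the minimality of $k$. Otherwise let $w$ be a
third point of $y_0y_1$. Then $w\perp z_0$ and $w\notin z_0z_1$, and
$w\in S_{k-1}(z_{k-1})$ by \ref{slide}. The straight chains from $z_{k-1}$
to $z_0$ and to $w$ again contradict minimality.
\end{proof}

\begin{proposition}\label{key}
Suppose that $m\ge3$.
\begin{enumerate}[\rm(i)]
\item For each point $u$, the set $u^\perp$ is a subspace.
\item If $(v,w,u)$ is a straight chain, $x\perp v$ and $\rho(x,u)>m-2$, then
$x\perp w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x_1,x_2\in u^\perp$ be distinct points of a line $X$ not containing
$u$. Choose a line $ut$ that is opposite $ux_1$ but not $ux_2$ at $u$. Then
$(x_1,u,t)$ is straight and $\rho(x_2,t)>m-2$, so $X\subset u^\perp$ by
\ref{slide}. This proves (i). In (ii), \ref{slide} gives
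$vx\setminus\{x\}\subset w^\perp$, and hence $x\perp w$ by (i).
\end{proof}

\section{Root filtration spaces}

In this section $\Gamma$ is a flat green Veldkamp hexagon, so $m=3$. We show
that its points and lines form a root filtration space, and we then prepare
the case of infinite singular rank.

\begin{notation}\label{special}
Two points $u,v$ are {\it special} if $\rho(u,v)=1$. By \ref{chain}, they
then have a unique common neighbor, denoted by $[u,v]$. They are {\it polar}
if they are non-collinear and $\rho(u,v)\ge2$. In that case we put
$S(u,v)=u^\perp\cap v^\perp$. We denote by
$\mathcal E_{-2},\dots,\mathcal E_2$ the relations of being equal, distinct
and collinear, polar, special and opposite, respectively.

Points $x,y\in b^\perp\setminus\{b\}$ are special if and only if
$bx\equiv_bby$. Hence if $(b,y,w)$ is straight, the points of $b^\perp$
special to $y$ are those opposite $w$. By \ref{foot}(ii), therefore:
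\begin{equation}\label{pencil}
\text{On a line contained in $b^\perp$, one point or all points are not
special to $y$.}
\end{equation}
\end{notation}

\begin{definition}[\cite{CI1}]
A partially linear space is a {\it non-degenerate root filtration space} if
its pairs of points are partitioned into symmetric relations
$\mathcal E_{-2},\dots,\mathcal E_2$ with the following properties, where
$\mathcal E_{\le i}=\bigcup_{j\le i}\mathcal E_j$:
\begin{enumerate}[\rm(a)]
\item $\mathcal E_{-2}$ is equality and $\mathcal E_{-1}$ is collinearity of
distinct points.
\item For each $(u,v)\in\mathcal E_1$ there is a point $[u,v]$ that lies in
$\mathcal E_{\le i+j}(x)$ whenever $x\in\mathcal E_i(u)\cap\mathcal E_j(v)$.
\item If $(x,y)\in\mathcal E_2$, then
$\mathcal E_{\le0}(x)\cap\mathcal E_{\le-1}(y)=\emptyset$.
\item The sets $\mathcal E_{\le-1}(x)$, $\mathcal E_{\le0}(x)$ and
$\mathcal E_{\le1}(x)$ are subspaces, and the last meets every line.
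\item Each $\mathcal E_2(x)$ is non-empty and the collinearity graph is
connected.
\end{enumerate}
\end{definition}

\begin{theorem}\label{rfs}
The points and lines of $\Gamma$ form a thick non-degenerate root filtration
space.
\end{theorem}

\begin{proof}
Conditions (a), (c) and (e) are clear, and (d) holds by \ref{key}(i),
\ref{rho}(ii) and \ref{foot}(ii). In (b), put $w=[u,v]$. We may assume that
$j\le i$ and $i+j\le1$, so $j\le0$. Thus $\rho(x,v)\ge2$ and
$\rho(x,w)\ge1$, which settles the case $i+j=1$. If $j=-2$, then $x=v$ and
$i=1$. If $(i,j)=(-1,-1)$, then $x=w$. The case $(0,-1)$ is \ref{key}(ii).
In the case $(1,-1)$, the chain $(x,v,w)$ is not straight because
$x\notin u\op$, so $\rho(x,w)\ge2$. Finally, let $(i,j)=(0,0)$. If $x$ and
$w$ were special, then by \ref{key}(ii) the point $[x,w]$ would be a common
neighbor of $u$ and $v$ other than $w$.
\end{proof}

The passage from root filtration spaces to parapolar spaces is due to Cohen
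and Ivanyos \cite{CI2}. In \ref{equal}--\ref{symp} we prove directly what we
need of it, to make plain that no finiteness is used.

\begin{lemma}\label{equal}
If $\rho(b,c)\ge3$, then $b=c$.
\end{lemma}

\begin{proof}
Let $e$ be opposite $b$ and $c$, and let $(b,w,u,e)$ be a straight chain.
Then $u$ and $c$ are special. By \ref{key}(ii), a point of $u^\perp$ that is
not opposite $b$ is at distance at most $2$ from $b$, so it is not opposite
$c$. Hence every line opposite $\partial_uc$ at $u$ is opposite
$\partial_ub$, and these two lines are equal. Since $\rho(w,c)\ge2$, we get
$w=[u,c]$. Thus every line through $b$ contains a point of $c^\perp$ other
than $b$. Two lines opposite at $b$ yield a special pair with common
neighbors $b$ and $c$, so $b=c$.
\end{proof}

\begin{proposition}\label{polar}
Let $b,c$ be polar and put $S=S(b,c)$.
\begin{enumerate}[\rm(i)]
\item Let $x\perp b$. If $x$ is special to a point of $S$, then it is special
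to $c$. If $x$ is special to $c$ and $q=[x,c]$, then $x^\perp\cap S=\{q\}$,
and the points of $S$ special to $x$ are those of $S\setminus q^\perp$.
\item Each $q\in S$ equals $[x,c]$ for some $x\perp b$ special to $c$.
\item $S$ is a non-empty non-degenerate polar space, possibly without lines.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $x$ is special to $s\in S$, then $[x,s]=b\notin c^\perp$, so
$\rho(x,c)=1$ by \ref{key}(ii). Let $x$ be special to $c$. By \ref{key}(ii),
$q$ is collinear with $b$ and with each $s\in S$ not special to $x$.
Conversely, if $s\in S\cap q^\perp$, then $x$ and $s$ have the two common
neighbors $b$ and $q$, so they are not special.

(ii) Choose $y\perp c$ special to $q$. By (i), with $b$ and $c$ exchanged,
$y$ is special to $b$ and $q'=[y,b]$ lies in $S\setminus q^\perp$. As $q'$ is
not special to $q$, it does not lie on $yc$. Choose a line $T$ through $y$
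that is opposite $yc$ but not $yq'$, and a point $e\perp b$ opposite $y$. Let
$(y,t_1,t_2,e)$ be the straight chain with $t_1\in T$. Then $t_1$ is opposite
$q$ but not $b$. Hence $(t_2,e,b)$ is not straight and $\rho(t_2,b)\ge2$. It
follows that $t_2$ is the foot of $q$ on $t_1t_2$. By \ref{key}(ii), the
point $x=[t_2,q]$ is collinear with $b$. The straight chains $(t_1,t_2,x,q)$
and $(t_1,y,c,q)$ begin with lines opposite at $t_1$, so $qx\equiv_qqc$ by
\ref{known}(i).

(iii) By \ref{equal} and \ref{rho}(iii), some $x\perp b$ is special to $c$,
so the subspace $S$ is non-empty. By (i), (ii) and \eqref{pencil}, each
$q\in S$ is collinear with one or all points of each line of $S$. The point
$q'$ above shows that $S$ is non-degenerate.
\end{proof}

\begin{proposition}\label{dich}
If $\Gamma$ has singular rank greater than $2$, then $S(b,c)$ contains a line
for every polar pair $b,c$, and $X^\perp$ is non-singular for every line $X$.
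\end{proposition}

\begin{proof}
Call two concurrent lines $X,Y$ {\it coplanar} if $Y\subset X^\perp$.

\smallskip\noindent
{\it Step 1. If $X^\perp$ is singular for one line $X$, then it is singular
for all lines.}
Let $(a,x,x',e)$ and $(a,y,y',e)$ be straight chains with $x\perp y$. Since
$y\notin e\op$, the chain $(y,x,x')$ is not straight, so $x'\perp y'$ by
\ref{key}(ii). Thus projections preserve coplanarity. The property in
question therefore passes from one end to the other of any straight $4$-path
between lines. By $2$-plumpness, two concurrent lines are joined to a common
line by such paths. The assertion follows, since $\Gamma$ is connected.

\smallskip\noindent
{\it Step 2. Let $b,c$ be polar, let $x\perp b$ be special to $c$ and put
$X=bx$. Then $S(b,c)$ has no lines if and only if $X^\perp$ is singular.}
Put $q=[x,c]$. If $S(b,c)$ has lines, it has a line $qs$. By \ref{polar}(i),
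$x$ and $s$ are polar. The polar space $S(x,s)$ contains $bq$, and hence a
point collinear with $b$ but not with $q$. This point and $q$ both lie in
$X^\perp$.

Suppose that $S(b,c)$ has no lines. If $z\in X^\perp$ is special to $c$, then
$x$ and $[z,c]$ have the common neighbors $b$ and $z$, so $[z,c]=q$ by
\ref{polar}(i). If $z\in X^\perp$ is not special to $c$, then all other
points of $xz$ are. Hence $X^\perp\subset q^\perp$. Suppose that
$h,h'\in X^\perp$ are non-collinear. Then, inside the non-degenerate polar
space $S(h,h')$, we have $q\in X^{\perp\perp}=X$. This is impossible, since
$(x,q,c)$ is straight and $(b,q,c)$ is not.

\smallskip\noindent
{\it Step 3.} Assume that the conclusion of the proposition fails. By Steps 1
and 2, every $X^\perp$ is singular and no $S(b,c)$ has a line. For lines
$X=bx$ and $Y=by$ opposite at $b$, let $H(X,Y)$ be the set of points of
$X^\perp$ not special to $y$. By \eqref{pencil}, it is a subspace meeting
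every line of $X^\perp$. We need two facts.
\begin{enumerate}[\rm(a)]
\item With $b,c,x,q$ as in Step 2, the set $H(X,bs)$ is the same for all
$s\in S(b,c)\setminus\{q\}$.
\item If $Y$ and $Y'$ are coplanar, both are opposite $X$ at $b$, and
$H(X,Y)=H(X,Y')$, then $Y=Y'$.
\end{enumerate}
By \ref{polar}(i) and the proof of Step 2, the set in (a) consists of the
points of $X^\perp$ not special to $c$. For (b), suppose that $Y'=by'\ne Y$.
By \eqref{pencil}, some $z\in yy'$ is not special to $x$. By \ref{rho}(ii),
$z$ is special to no point of $H(X,Y)$, and hence to no point of $X^\perp$.
By \ref{polar}(ii), $x$ and $z$ cannot be polar, so $x\perp z$. But then $x$
and $y$ have the two common neighbors $b$ and $z$. This proves (b).

Suppose that $H(X,Y)$ contains a line $h_1h_2$ not through $b$. Choose
$z\perp b$ special to $y$ and $h_1$. By \eqref{pencil}, we may choose $h_2$
on this line so that $z$ is also special to $h_2$. For $i=1,2$, the points
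$h_i$ and $y$ are polar, and we choose $c_i\in S(h_i,y)\setminus b^\perp$.
Then $b,c_i$ are polar and $h_i,y\in S(b,c_i)$. By \ref{polar}(i), $x$ and
$z$ are special to $c_i$, we have $[x,c_i]=h_i$, and $s_i=[z,c_i]$ differs
from $h_i$ and $y$. By (a), $H(X,bs_i)=H(X,Y)$. Both points $s_i$ lie in the
singular subspace $(bz)^\perp$, so $bs_1=bs_2$ by (b).

By \ref{polar}(ii), choose $x'\perp b$ with $[x',c_1]=y$, and put $X'=bx'$.
Then $x'$ is special to $s_1$, hence to $s_2$ and to $c_2$, and
$[x',c_2]=y$. By (a),
$$H(X',bh_1)=H(X',bs_1)=H(X',bs_2)=H(X',bh_2),$$
which contradicts (b). Thus $H(X,Y)$ is a point or a line. Each singular
subspace containing $X$ is generated by $x$ and its intersection with
$H(X,Y)$. The singular rank is therefore at most $2$.
\end{proof}

For the rest of this section we assume that the singular rank of $\Gamma$ is
greater than $2$. A theorem of Cooperstein \cite[\S\S13.3--13.4]{Shult}
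applies to every connected partially linear space in which each $a^\perp$ is
a subspace, no $X^\perp$ is singular, and the common neighbors of two points
at distance $2$ form a point or a non-degenerate polar space of rank at
least~$2$. It says that such a space is a {\it parapolar space of symplectic
rank at least $3$}. By \ref{key}(i), \ref{polar} and \ref{dich}, it applies
to $\Gamma$. Thus each polar pair $b,c$ lies in a unique {\it symplecton}
$\xi(b,c)$, a convex subspace which is a non-degenerate polar space of rank
at least $3$. Every line lies in a symplecton, and singular subspaces are
projective spaces. By convexity, two distinct symplecta meet in a singular
subspace, and $x^\perp\cap\xi$ is singular if $x\notin\xi$.

\begin{lemma}\label{symp}
The following hold:
\begin{enumerate}[\rm(i)]
\item Let $\xi=\xi(b,c)$, let $x\in b^\perp\setminus\xi$ and put
$A=x^\perp\cap\xi$. If $x$ is special to $c$, then $A$ is a line. Otherwise
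$A$ is a maximal singular subspace of $\xi$.
\item Two symplecta with a common line have a common plane.
\item Every singular plane lies in a symplecton.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The subspace $A$ is generated by $b$ and $A\cap S(b,c)$, so the first
assertion follows from \ref{polar}(i). Suppose that $x$ is not special to $c$
and that $A$ is not maximal. Then some $s\in S(b,c)\setminus A$ is collinear
with all of $A$. By \ref{polar}(i), $x$ and $s$ are polar. By
\ref{polar}(ii), there is a point $x_1\in x^\perp\cap b^\perp$ special to
$s$. Hence $x_1$ is special to $c$, and $[x_1,c]$ lies in
$\xi\setminus s^\perp$. But $[x_1,c]\in A$ by \ref{key}(ii), a contradiction.

(ii) Let $\xi\ne\xi'$ contain the line $by$. Choose
$x\in\xi'\cap b^\perp\setminus y^\perp$ and
$c\in\xi\cap y^\perp\setminus b^\perp$. By convexity it suffices to find a
point of $\xi\cap x^\perp\cap y^\perp$ other than $b$. If $x$ is special to
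$c$, then $[x,c]$ is such a point by \ref{polar}(i). Otherwise
$x^\perp\cap\xi$ contains a plane by (i), and this plane meets $y^\perp$ in
at least a line.

(iii) Let the plane be spanned by a line $X$ and a point $x$, and let $\xi$
be a symplecton containing $X$. If $x\notin\xi$, then the non-singular
subspace $\xi\cap X^\perp$ has a point $s\notin x^\perp$, and $\xi(x,s)$
contains the plane.
\end{proof}

\begin{proposition}\label{bound}
If every symplecton has rank at least $4$, then the singular rank of $\Gamma$
is at most $10$.
\end{proposition}

\begin{proof}
{\it Step 1. Symplecta $\xi\ne\xi'$ with a common $3$-dimensional singular
subspace have the same rank, if one of the ranks is finite.}
Choose $b\in\xi\cap\xi'$ and $x\in\xi'\setminus b^\perp$. Then
$A=x^\perp\cap\xi$ contains a plane, so it is maximal in $\xi$ by
\ref{symp}(i). By convexity, $\xi'$ contains
$\langle b,b^\perp\cap A\rangle$, which has the same dimension as $A$. The
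assertion follows by symmetry.

\smallskip\noindent
{\it Step 2. Let $x,x'\notin\xi$ be collinear, and suppose that
$A=x^\perp\cap\xi$ and $A'=x'^\perp\cap\xi$ are maximal in $\xi$. Then
$A\cap A'$ has codimension at most $2$ in $A'$.}
We may assume that there is a point $a\in A\setminus A'$. The polar space
$S(a,x')$ contains $x$ and the hyperplane $a^\perp\cap A'$ of $A'$. Hence
$x^\perp$ meets this hyperplane in codimension at most $1$.

\smallskip\noindent
{\it Step 3. Every symplecton $\xi$ has rank at most $7$.}
By \ref{polar} and \ref{symp}(i), there is a point $x\notin\xi$ such that
$X=x^\perp\cap\xi$ is a line. Choose $s\in\xi\cap X^\perp\setminus X$ and put
$\xi'=\xi(x,s)$. Then $X$ is a hyperplane of $E=\xi\cap\xi'$, so $E$ is a
plane. Choose non-collinear points $x_1,x_2\in\xi'\cap E^\perp$. The
subspaces $A_i=x_i^\perp\cap\xi$ are maximal in $\xi$, and $A_1\cap A_2=E$
by convexity.

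If $\xi'$ has rank $4$, choose $t\in\xi\cap E^\perp\setminus A_1$. Then
$\xi(x_1,t)$ shares a $3$-dimensional subspace with each of $\xi$ and $\xi'$,
so $\xi$ has rank $4$ by Step 1. Otherwise there is a point
$x_3\in\xi'\cap E^\perp\setminus E$ collinear with $x_1$ and $x_2$. By Step
2, $E$ has codimension at most $4$ in the maximal singular subspace
$x_3^\perp\cap\xi$ of $\xi$. Thus $\xi$ has rank at most $7$.

\smallskip\noindent
{\it Step 4.} Suppose that $N$ is a maximal singular subspace of dimension at
least $11$. Let $e$ be the largest dimension of an intersection of $N$ with a
symplecton. By \ref{symp}(iii) and Step 3, $2\le e\le6$. Let $A=\xi\cap N$
have dimension $e$ and let $x\in N\setminus A$. Then
\begin{equation}\label{trace}
x^\perp\cap\xi=A.
\end{equation}
Indeed, a point $t\in x^\perp\cap\xi\setminus A$ is not in $N$, so it is
non-collinear with some $x'\in N$, and $\xi(t,x')$ would contain
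$\langle A,x\rangle$. By \ref{symp}(i), $A$ is thus maximal in $\xi$, so
$e\ge3$.

Each hyperplane $A_0$ of $A$ equals $s^\perp\cap A$ for some $s\in\xi$, and
$\xi(s,x)$ contains $\langle A_0,x\rangle$. Repeating this exchange, we see
that every $e$-dimensional subspace of $N$ is the intersection of $N$ with a
symplecton. Since $\dim N\ge2e-1$, we can choose two of them, $A=\xi\cap N$
and $A'=\xi'\cap N$, that meet in a line. By \ref{symp}(ii), there is a point
$p\in\xi\cap\xi'\setminus N$. The subspace $p^\perp\cap A'$ has dimension at
least $e-1\ge2$, so it contains a point $x\notin A$. This contradicts
\eqref{trace}.
\end{proof}

\section{Tits hexagons}

We now construct the examples, show that they are Moufang and complete the
classification.

\begin{example}\label{building}
Let $\Delta$ be a thick spherical building of type $B_\ell$ ($\ell\ge3$),
$D_\ell$ ($\ell\ge4$), $E_6$, $E_7$, $E_8$ or $F_4$, and let $\Phi$ be a root
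system of that type. For $F_4$ we allow both labelings of the diagram. The
highest root of $\Phi$ is a fundamental weight $\omega_j$. The {\it root
shadow space} of $\Delta$ has as points the vertices of type $j$, and as
lines the simplices whose type is the set of neighbors of $j$ in the diagram.
Let $\Gamma(\Delta)$ be its incidence graph. Two neighbors of a vertex $v$
are declared opposite at $v$ if they are opposite in the residue of $v$.
This is a variant of the construction of Tits polygons from Tits indices in
\cite[\S1.2]{TP}.
\end{example}

\begin{proposition}\label{exist1}
The graph $\Gamma(\Delta)$ is a flat green Veldkamp hexagon, and it is
Moufang.
\end{proposition}

\begin{proof}
We work in the CAT(1) realization of $\Delta$. In an apartment, the points
are the directions of the long roots. The roots $\omega_j$ and
$\omega_j-\alpha_j$ make an angle $\pi/3$, and their sum is a positive
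combination of the $\omega_i$ with $i$ adjacent to $j$. Representing lines by
these midpoints, we turn each edge of $\Gamma(\Delta)$ into a segment of
length $\pi/6$ in a closed simplex. The two roots generate a subsystem of
type $A_2$, and the Weyl group is transitive on the edges in an apartment.
Hence the great circle through any edge in an apartment is a $12$-circuit of
$\Gamma(\Delta)$. It follows that a path is straight if and only if it is a
local geodesic, and that the neighbors of $v$ are the simplices of a
self-opposite type in the residue of $v$.

In a thick spherical building any two chambers have a common opposite, so
$\Gamma(\Delta)$ is $2$-plump. It is green because the points of a line form
a rank one factor of its residue, and it is connected because $\Delta$ is.
Local geodesics of length less than $\pi$ are the unique geodesics between
their ends, which gives (VP2). An apartment containing the first and last
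edges of a straight $7$-path contains the whole path by convexity, which
gives (VP3). If $u\ne v$, then the antipode of $u$ in an apartment containing
$u$ and $v$ is opposite $u$ but not $v$. Thus $\Gamma(\Delta)$ is flat.

Let $(w_0,\dots,w_6)$ be a root of $\Gamma(\Delta)$ and choose an apartment
containing it. Consider the half-apartments $\gamma$ with $w_6$ on the
boundary and $w_5$ in the interior. Each has $w_1,\dots,w_5$ in its interior,
so the root group $U_\gamma$ of $\Delta$ acts trivially on their residues.
Since $\Delta$ is irreducible of rank at least $3$, it is Moufang
\cite[Chapter~7]{AB}. The groups $U_\gamma$ induce on the residue of $w_6$
the unipotent radical belonging to $w_5$, and this is transitive on the
simplices opposite $w_5$ in that residue.
\end{proof}

\begin{example}\label{grass}
Let $S$ be a thick non-degenerate polar space of rank at least $3$. Its
{\it line Grassmannian} has the lines of $S$ as points. Its lines are the
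pencils $(p,E)$, each consisting of the lines through a point $p$ in a
singular plane $E$. Let $\Gamma(S)$ be its incidence graph. Two pencils
$(p,E)$ and $(p',E')$ are declared opposite at a common member if $p\ne p'$
and $E'\not\subset E^\perp$, and the relation at each pencil is trivial. We
say that $S$ is {\it of type $D_3$} if it has rank $3$ and each line lies in
exactly two planes.
\end{example}

\begin{proposition}\label{exist2}
If $S$ is not of type $D_3$, then $\Gamma(S)$ is a flat green Veldkamp
hexagon, and it is Moufang.
\end{proposition}

\begin{proof}
If $S$ has finite rank $\ell$, then $\Gamma(S)=\Gamma(\Delta)$, where
$\Delta$ is the thick building of type $B_\ell$ or $D_\ell$ associated with
$S$ \cite[Chapter~7]{Tits}. Suppose that the rank is infinite. Then $S$ is
defined by a form on a vector space \cite[7.9.7]{Shult}. By adjoining
hyperbolic partners, we can enlarge any finite-dimensional subspace to one
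that carries a non-degenerate polar space of finite rank at least $4$. Thus
$\Gamma(S)$ is a directed union of flat green Moufang hexagons $\Lambda_i$.
Opposition of points in each $\Lambda_i$ is the usual opposition of lines of
$S$, and it determines opposition of lines by \ref{foot}(iv). Hence
$\Gamma(S)$ is a flat green Veldkamp hexagon.

Let $(w_0,\dots,w_6)$ be a root with straight extensions $w_7$ and $w_7'$.
For each $\Lambda_i$ containing these vertices, choose an automorphism $g_i$
of $\Lambda_i$ that fixes the neighbors of $w_1,\dots,w_5$ and maps $w_7$ to
$w_7'$. It suffices to show that $g_j$ extends $g_i$ when
$\Lambda_i\subset\Lambda_j$. We argue inside $\Lambda_i$, as in Tits' proof
of \cite[4.1.1]{Tits}. If the two maps agree on opposite vertices $u,v$ and on
the neighbors of $u$, then by \ref{known}(i) they agree on the neighbors of
$v$.

Call an edge $\{u,u_1\}$ {\it good} if the maps agree on the neighbors of $u$
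and of $u_1$, and on some edge $\{v,v_1\}$ with $v\in u\op$ and
$v_1\in u_1\op$. They agree on the straight $12$-circuit through
$w_0,\dots,w_7$, so $\{w_1,w_2\}$ is good. Let $\{u,u_1\}$ be good and let
$u_2$ be a neighbor of $u$. By $2$-plumpness, some neighbor $v_2$ of $v$ is
opposite both $u_1$ and $u_2$. The maps then agree, in turn, on the neighbors
of $v$, of $v_2$ and of $u_2$. Thus $\{u,u_2\}$ is good, and by
connectedness every edge is good.
\end{proof}

We use the following two published results. The first is the main theorem of
Cohen and Ivanyos \cite{CI2}.

\begin{theorem}\label{CI}
A thick non-degenerate root filtration space of finite singular rank is a
generalized hexagon, the geometry of incident point-hyperplane pairs of a
projective space, the line Grassmannian of a thick non-degenerate polar space
of rank at least $3$, or the root shadow space of a thick building of type
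$E_6$, $E_7$, $E_8$ or $F_4$.
\end{theorem}

The second is due to Kasikova and Shult \cite[Theorem~2]{KS}.

\begin{theorem}\label{KS}
Suppose that a parapolar space of symplectic rank at least $3$ has the
following properties:
\begin{enumerate}[\rm(a)]
\item For a point $x$ outside a symplecton $\xi$, the set $x^\perp\cap\xi$ is
never a single point.
\item If a line $Y$ meets a singular plane in a point $p$, then one or all of
the lines of the plane through $p$ lie in a symplecton with $Y$.
\item For each line $X$ and each $p\in X$, there is a line $Y$ through $p$
with $X^\perp\cap Y^\perp=\{p\}$.
\item If all symplecta have rank at least $4$, then all singular subspaces
have finite dimension.
\end{enumerate}
Then it is a root shadow space of type $E_6$, $E_7$, $E_8$ or $F_4$, or the
line Grassmannian of a non-degenerate polar space of rank at least $4$,
possibly infinite.
\end{theorem}

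\begin{theorem}\label{main}
Up to isomorphism, the flat green Veldkamp hexagons are the following:
\begin{enumerate}[\rm(i)]
\item the thick generalized hexagons;
\item the hexagons $\Gamma(S)$, where $S$ is a thick non-degenerate polar
space of rank at least $3$, possibly infinite, that is not of type $D_3$;
\item the hexagons $\Gamma(\Delta)$, where $\Delta$ is a thick building of
type $E_6$, $E_7$, $E_8$ or $F_4$.
\end{enumerate}
Consequently, every flat green Veldkamp hexagon is a generalized hexagon or
is Moufang, and the green Veldkamp hexagons are exactly the inflations of the
hexagons in this list.
\end{theorem}

\begin{proof}
The hexagons in (ii) and (iii) are flat, green and Moufang by \ref{exist1}
and \ref{exist2}. Let $\Gamma$ be any flat green Veldkamp hexagon. By
\ref{special} and \ref{polar}(iii), lines $bx$ and $by$ are opposite at $b$
if and only if $x^\perp\cap y^\perp=\{b\}$. Thus $\Gamma$ is determined by
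its geometry of points and lines, and it suffices to identify this geometry.

If the singular rank is finite, we apply \ref{rfs} and \ref{CI}. In the
geometry of point-hyperplane pairs of a projective space, the lines through a
point are covered by two singular subspaces. No three of them can be pairwise
opposite, so this geometry is excluded by $2$-plumpness. The same argument
excludes the line Grassmannians of type $D_3$.

Suppose that the singular rank is infinite. We check the hypotheses of
\ref{KS}. Condition (a) holds by \ref{symp}(i). By \ref{symp}(iii), two lines
through $p$ lie in a common symplecton if and only if they are not opposite
at $p$, so (b) follows from \eqref{pencil}. In (c) we take $Y$ opposite $X$
at $p$, and (d) is \ref{bound}. The exceptional root shadow spaces have
finite singular rank. Hence $\Gamma=\Gamma(S)$ for a polar space $S$ of
infinite rank, and $S$ is thick because its pencils are.

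The assertion about inflations holds by \ref{quotient} and \ref{inflate}.
\end{proof}

\begin{remark}\label{open}
We know of no flat green Veldkamp $n$-gon with $n\ge8$ that is not a
generalized polygon, and we have not been able to rule one out. By
\ref{triangle}, it would suffice to exclude circuits of length $6$. The
middle node of a thick building of type $H_3$ would give an example with
$n=10$, since the edges of the icosidodecahedron lie on great-circle
decagons. A proof of non-existence would therefore include Tits' theorem
\cite{Tits77} that there is no such building.
\end{remark}

\end{document}
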